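\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Orthonormal basis functions of definite spin and momentum
for strongly correlated systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An explicit orthonormal basis of simultaneous eigenfunctions of the particle
number, the total spin and the lattice translations is constructed for the
Hubbard, t-J and Heisenberg models. The cluster may have any size and any
dimension. No overlap matrix or Gram--Schmidt step is needed, and the cost of
the change of basis is linear in the number of configurations, up to a factor
polynomial in the number of sites. A second, randomized construction includes
the point group. Clusters of four, six and seven sites serve as examples.
\end{abstract}
\newpage

Exact diagonalization is a basic source of information on strongly correlated
electrons, and its reach depends on how many symmetries can be built into the
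basis. The $SU(2)$ symmetry alone is easily treated by coupling the spins one
after another. The translations alone are easily treated by summing over orbits
of configurations. The difficulty is to have both, since a translated coupled
state is in general a combination of very many others. Salerno \cite{sal}
proposed to build highest weight vectors from filled Young tableaux and to
project them on the irreducible representations (irreps) of the lattice group.
This gives the right subspaces, but the projected functions are linearly
dependent and not orthogonal, so that a basis must still be extracted by linear
algebra on exponentially large matrices. An orthonormalization or a numerical
selection is also needed in the later methods based on valence bonds \cite{vb},
tensor operators \cite{ss} and combined spin and point group projectors
\cite{tk}. It can be avoided when a coupling scheme compatible with the group
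exists \cite{wal}. Heitmann and Schnack \cite{hs} gave such a scheme for rings
whose length is a power of two. They found that the recoupling becomes
prohibitive as the prime factors of the length grow, and that in the worst case
the number of coefficients to be stored is of the order of the square of the
number of multiplets, divided by the length. Two other special cases should be
mentioned. In the full Fock space one can couple the spins of Bloch orbitals
\cite{dsa}, but the double occupancy is then no longer diagonal, and the t-J and
Heisenberg models are excluded. The noncrossing singlets of a ring \cite{rtw}
are permuted by translations, but they are not orthogonal and have only $S=0$.

In this letter we give an orthonormal basis for every periodic cluster, and
replace the quadratic cost by a nearly linear one. The construction rests on
three points: i) On a ring of arbitrary spins, $S^-$ can be deformed, without
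breaking the cyclic symmetry, into an operator whose action is read off from a
lattice path. ii) The smallest singular value stays inverse polynomially large
during the deformation. An elementary orthonormal basis can therefore be carried
from its end point back to the true highest weight vectors. iii) A periodic
cluster is a ring of rings, so the construction can be iterated in any
dimension. We then treat general symmetry groups by a different argument, and
finish with examples.

Our reference model is
\begin{equation}
H=-t\sum_{\langle x,w\rangle,\sigma}c^\dagger_{x\sigma}c_{w\sigma}
+U\sum_x n_{x\uparrow}n_{x\downarrow}
\end{equation}
on a periodic cluster of $f$ sites with translation group $T$. The cluster may
be tilted and may have several sites per cell. Only the Hilbert space matters,
and we treat at the same time the t-J model and the Heisenberg model of any spin
$s$. It is enough to construct the highest weight vectors, those with $S_z=S$.
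We call {\em sector} the span of the configurations with a given electron number
$N$ and with $S_z=S$, and we denote its dimension by $D$. Costs are counted in
exact arithmetic operations, and $\varepsilon$ is the error in operator norm due
to truncating series.

\medskip\noindent{\bf Theorem 1.} {\em For every periodic cluster and every
$N$, $S$ and momentum $\chi$, the functions in Eq.~(\ref{bloch}) below are an
orthonormal basis of the highest weight vectors with these quantum numbers. Each
has a definite number of doubly occupied sites. The map from this basis to the
configurations, and its adjoint, can be applied to any vector with
$D\cdot{\rm poly}(f,s,\log(1/\varepsilon))$ operations, preparation included.}
\medskip

We begin with a ring of $m$ sites carrying spins $a_x/2$, which may be unequal
or zero, and we put $n=\sum_x a_x$. A configuration $|\nu\rangle$ is specified
by the spin deviations $\nu_x=a_x/2-S^z_x\in\{0,\dots,a_x\}$, and its {\em
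level} is $\sum_x\nu_x$. We write $\nu+e_x$ for the configuration with one more
deviation at $x$. The state of level zero is the highest weight vector of spin
$n/2$. The other highest weight vectors have spin $J=n/2-k-1$, with $k\ge0$ and
$n-2k\ge2$. They are the vectors of level $k+1$ orthogonal to the image of level
$k$ under $S^-$.

Fix such a $k$ and associate a path with each $\nu$ of level $k$. At site $x$
the path makes $a_x-\nu_x$ ascending steps of height $k$, followed by $\nu_x$
descending steps of height $n-k$. The total ascent and the total descent both
equal $k(n-k)$, so the path closes around the ring. If it enters site $x$ at
height $h_x$, its summit there is
\begin{equation}\label{summit}
p_x=h_x+k(a_x-\nu_x)=h_{x+1}+(n-k)\nu_x .
\end{equation}
Let $p_{\max}=\max_xp_x$ and $\delta_x=p_{\max}-p_x$, and let $X(\nu)$ be the
set of sites with $\delta_x=0$ and $\nu_x<a_x$. This set is not empty. Indeed,
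for $k\ge1$ the maximum is reached at the end of the last ascending step of some
site, while for $k=0$ the path is flat. With $[r]_y=1+y+\dots+y^{r-1}$ and
$[0]_y=0$, we define for $0\le q\le1$ the map from level $k$ to level $k+1$
\begin{equation}\label{E}
E_q|\nu\rangle=\sum_x q^{\delta_x}\sqrt{[a_x-\nu_x]_y\,[\nu_x+1]_z}\;
|\nu+e_x\rangle,\qquad y=q^{2k},\quad z=q^{2(n-k)} .
\end{equation}
For $k=0$ we take $y=q^2$ instead, and $0^0=1$ throughout. At the end points,
\begin{equation}
E_1=S^-,\qquad E_0|\nu\rangle=\sum_{x\in X(\nu)}|\nu+e_x\rangle .
\end{equation}
Only differences of heights enter Eq.~(\ref{E}). Hence $E_q$ depends on the
cyclic order of the sites, but not on a choice of first site.

Several known ideas lie behind this definition. For spin $1/2$, $E_q$ differs by
diagonal factors from the quantum group generator which intertwines twisted XXZ
chains \cite{ps}, and $q\to0$ is a crystal limit \cite{kas}. The choice of the
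highest summit is that of the cycle lemma \cite{dm}. It is related to the
bracketing rule for subsets, which has been adapted to necklaces \cite{gk}. The
use of a diagonal commutator to prove injectivity is also classical \cite{pro}.
What we need, and have not found in the literature, is the following bound,
uniform in $q$, for the ordinary scalar product and for arbitrary spins.

\medskip\noindent{\bf Lemma.} {\em For $q,q'\in[0,1]$,
\begin{equation}\label{bounds}
\frac1n\le E_q^\dagger E_q\le n^3,\qquad
\|E_q-E_{q'}\|\le n^{7/2}|q-q'| .
\end{equation}
Moreover, different columns of $E_0$ have disjoint supports.}
\medskip

To prove the upper bounds, note that the square of an entry of $E_q$ is a sum of
$(a_x-\nu_x)(\nu_x+1)$ monomials $q^{2e}$, with integers $0\le e\le n^2$. Each
entry is thus the Euclidean length of a vector with components $q^e$, and a
column involves at most $(n-k)(k+1)\le n^2$ such components. The columns of
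$E_q$ therefore have length at most $n$, and those of $E_q-E_{q'}$ have length
at most $n^3|q-q'|$. A row has at most $k+1\le n$ nonzero entries, so by the
Schwarz inequality the operator norms exceed these bounds by at most a factor
$\sqrt n$.

For $k=0$ there is a single column, of length at least one, and the proof is
complete. Let $k\ge1$ and $0<q<1$. Number the sites from $1$ to $m$ and put
\[
\xi_x=a_1+\dots+a_{x-1}+\tfrac12a_x,\qquad
\sigma_{xw}=\xi_x-\xi_w+\tfrac n2\,{\rm sgn}(w-x)=-\sigma_{wx}.
\]
We have $h_x=h_1+\sum_{w<x}(ka_w-n\nu_w)$. Choosing the arbitrary origin of the
heights as $h_1=nk/2-\sum_w\xi_w\nu_w$, we obtain
\begin{equation}\label{p}
p_x(\nu)=\sum_w\sigma_{xw}\nu_w+\tfrac12\big(k(a_x-\nu_x)+(n-k)\nu_x\big).
\end{equation}
Keeping the parameters $k,y,z$ fixed, we use Eq.~(\ref{p}) to define $p_x$ on
configurations of every level, and we set
\[
F=\sum_xF_x,\qquad
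F_x|\nu\rangle=q^{-p_x(\nu)}\sqrt{[a_x-\nu_x]_y[\nu_x+1]_z}\;|\nu+e_x\rangle .
\]
On level $k$ one has $E_q=FQ$, where $Q|\nu\rangle=q^{p_{\max}(\nu)}|\nu\rangle$.
For $x\ne w$ the products $F_x^\dagger F_w$ and $F_wF_x^\dagger$ contain the
same square roots, and their exponents of $q$ differ by
$\sigma_{xw}+\sigma_{wx}=0$. The two products are thus equal, and
$\Delta=F^\dagger F-FF^\dagger$ is diagonal. Put $\theta=q^{n-2k}$ and
$Z_x=q^{-2p_x(\nu)}$. Since $p_x(\nu-e_x)=p_x(\nu)-(n-2k)/2$, the entry of
$\Delta$ at a configuration of level $k$ is
\begin{equation}\label{Delta}
\Delta(\nu)=\sum_xZ_x\Big([a_x-\nu_x]_y[\nu_x+1]_z
-\theta\,[a_x-\nu_x+1]_y[\nu_x]_z\Big).
\end{equation}
Let $\alpha_x=y^{a_x-\nu_x}$ and $\beta_x=z^{\nu_x}$. Multiplied by
$(1-y)(1-z)$, and because $z=\theta^2y$, the bracket in Eq.~(\ref{Delta})
becomes
\begin{align}
&(1-\alpha_x)(1-z\beta_x)-\theta(1-y\alpha_x)(1-\beta_x)\nonumber\\
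&\qquad=(1-\theta)\big(1-\alpha_x+\theta y\alpha_x(1-\beta_x)\big)
-\theta(1-\theta y)(\alpha_x-\beta_x).\label{id}
\end{align}
By Eq.~(\ref{summit}), $Z_x\alpha_x=q^{-2h_x}$ and $Z_x\beta_x=q^{-2h_{x+1}}$.
The last term of Eq.~(\ref{id}) therefore cancels in the sum around the closed
path. Dropping the nonnegative term $\theta y\alpha_x(1-\beta_x)$, we find
\begin{equation}
\Delta(\nu)\ge\frac{1-\theta}{1-z}\sum_xZ_x[a_x-\nu_x]_y
\ge\frac{n-2k}{2(n-k)}\,q^{-2p_{\max}}\ge\frac1n\,q^{-2p_{\max}} .
\end{equation}
In the second step we kept one site of $X(\nu)$ and used the concavity of
$1-q^u$ as a function of $u$. It follows that
\[
E_q^\dagger E_q=Q\Delta Q+QFF^\dagger Q\ge\frac1n ,
\]
and the bound extends to $q=0,1$ by continuity. Finally, the second term in
Eq.~(\ref{Delta}) shows that the diagonal entries of the positive matrix
$QFF^\dagger Q$ are at most $\theta n^2$. This matrix thus tends to zero as
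$q\to0$, and $E_0^\dagger E_0$ is diagonal. Since the entries of $E_0$ are
nonnegative, its columns have disjoint supports. The Lemma is proved.

An orthonormal basis $\phi_\lambda$ of $\ker E_0^\dagger$ can now be written
down. Its labels $\lambda$ are of two kinds. The first kind consists of the
configurations $\mu$ of level $k+1$ which are not of the form $\nu+e_x$ with
$x\in X(\nu)$, and for them $\phi_\mu=|\mu\rangle$. The second kind arises from
each $\nu$ of level $k$ with $r\ge2$ sites $x_0,\dots,x_{r-1}$ in $X(\nu)$,
listed in cyclic order, and gives
\begin{equation}\label{star}
\phi_{\nu,\kappa}=\frac1{\sqrt r}\sum_{u=0}^{r-1}e^{2\pi i\kappa u/r}\,
|\nu+e_{x_u}\rangle,\qquad\kappa=1,\dots,r-1 .
\end{equation}
A different choice of $x_0$ changes only the phase of this vector.

To carry this basis to $q=1$, let
$\Pi_q=1-E_q(E_q^\dagger E_q)^{-1}E_q^\dagger$ be the projector on
$\ker E_q^\dagger$. Its rank is independent of $q$. By the Lemma, the operator
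\[
\Pi_{q'}(1-\Pi_q)=\Pi_{q'}(E_q-E_{q'})(E_q^\dagger E_q)^{-1}E_q^\dagger
\]
has norm at most $n^4|q-q'|$. The same holds with $q$ and $q'$ exchanged, and
$\|\Pi_q-\Pi_{q'}\|$ is the larger of these two norms. Thus the projectors
$P_i=\Pi_{i/(2n^4)}$ satisfy $\|P_i-P_{i-1}\|\le1/2$. We join them by the
standard rotation between neighbouring subspaces \cite{kato} and define
\begin{equation}\label{psi}
\psi_\lambda=R_{2n^4}\cdots R_2R_1\,\phi_\lambda,\qquad
R_i=P_i\big(1-(P_i-P_{i-1})^2\big)^{-1/2}P_{i-1}.
\end{equation}
The operator $Y=1-(P_i-P_{i-1})^2$ commutes with both projectors, and
$P_{i-1}P_iP_{i-1}=YP_{i-1}$. Hence $R_i^\dagger R_i=P_{i-1}$, and $R_i$ maps
the range of $P_{i-1}$ unitarily onto that of $P_i$. The $\psi_\lambda$ are
therefore an exactly orthonormal basis of the highest weight vectors of spin
$J$. They also have the following covariance property. {\em Any bijection
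between two rings which preserves the spins and the cyclic order sends
$\psi_\lambda$ to the function with the transported label, times a known phase.}
This is true for the $\phi_\lambda$ by Eq.~(\ref{star}), and the bijection
intertwines the $E_q$, hence the $R_i$. Since it also intertwines $S^-$, the
same phase applies to the whole multiplet generated by $\psi_\lambda$.

We now pass to the cluster. Let $g_1,g_2,\dots$ be generators of $T$ and let
$T_i$ be the subgroup generated by the first $i$ of them. We show by induction
that for each $i$ the Hilbert space has the following structure. It is an
orthogonal sum, over labels $c$, of tensor products of spin multiplets, with one
factor for each orbit $b$ of $T_i$ on the sites. The total spin is the sum of
these spins. Each $g\in T$ maps the summand $c$ onto a summand $gc$ by moving
the factor $b$ to $gb$ and multiplying by a phase which depends only on $g$ and
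$c$.

For $i=0$, the label $c$ specifies which sites are empty, singly occupied or
doubly occupied, and the factors have spin $0$ or $1/2$. With the creation
operators written in a fixed order of the sites, the phase is the sign of the
reordering of the singly occupied sites. For the Heisenberg model there is just
one label. To go from $i$ to $i+1$, observe that $g_{i+1}$ permutes cyclically
the $T_i$-orbits contained in a $T_{i+1}$-orbit. These form a ring, and since
$T$ is abelian, every translation maps rings to rings and preserves their cyclic
order. In each summand we decompose every ring into the multiplets generated by
the $\psi_\lambda$ and by the state of level zero, and we append the ring labels
to $c$. The covariance property gives the required structure for $i+1$.

When $T_i=T$ there remains one factor for each site of the unit cell, and no
translation moves it. We arrange these factors in any fixed cyclic order and
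apply the ring construction once more. Each summand is then a single multiplet.
Its normalized highest weight vector $|c\rangle$ has definite $N$, $S$ and
charge configuration, and $g|c\rangle=\omega(g,c)|gc\rangle$ with a known phase
$\omega$. We can thus treat these vectors as if they were ordinary
configurations. Take one label $c$ from each orbit of $T$, and let $T_c$ be its
stabilizer. For every character $\chi$ of $T$ which agrees with
$\omega(\cdot,c)$ on $T_c$, put
\begin{equation}\label{bloch}
|c,\chi\rangle=\frac1{\sqrt{|T|\,|T_c|}}\sum_{g\in T}\chi(g)^*\,g|c\rangle .
\end{equation}
These $|T|/|T_c|$ vectors are normalized, have different momenta, and span the
same space as the orbit of $|c\rangle$. Different orbits are orthogonal. This
proves the first two statements of Theorem 1.

As for the cost, consider one ring at a fixed value $M\ge0$ of its $S_z$, and
let $D_M$ be the number of its configurations. The levels needed for the
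multiplets with $J\ge M$ all have dimension at most $D_M$. The labels are found
by computing $X(\nu)$ for each $\nu$ and sorting, and $E_q$ has at most $n$
nonzero entries per row and column. By Eq.~(\ref{bounds}), the series
\[
(E_q^\dagger E_q)^{-1}=n^{-3}\sum_{u\ge0}\big(1-n^{-3}E_q^\dagger E_q\big)^u
\]
converges with ratio at most $1-n^{-4}$. The binomial series in
Eq.~(\ref{psi}) converges with ratio at most $1/4$. The $R_i$ are contractions,
so their truncation errors add. The normalized operator $(S^-)^{J-M}$ amplifies
an error by at most $n^n$, which adds only $n\log n$ to $\log(1/\varepsilon)$.
The case $M<0$ follows by a spin rotation through $\pi$, which is a signed
permutation of the configurations. The change of basis on the ring, or its
adjoint, therefore takes $D_M\,{\rm poly}(n,\log(1/\varepsilon))$ operations. In
the cluster we treat one ring at a time, for each fixed state of the other
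factors. These steps are unitary and conserve $N$ and the total $S_z$, so for
each ring the dimensions $D_M$ add up to $D$. There are polynomially many rings,
each with $n\le2sf$ (where $s=1/2$ for electrons), and the sum in
Eq.~(\ref{bloch}) has at most $f$ terms. Theorem 1 is proved.

We turn to more general groups, such as a full space group or the group of a
fullerene. Reflections reverse the cyclic order, so Eq.~(\ref{E}) cannot be used
for them. A fast change of basis nevertheless exists if we give up the explicit
labels.

\medskip\noindent{\bf Theorem 2.} {\em Let $G$ be any group of permutations of
the sites and $\rho$ an irrep of $G$, given by unitary matrices. Let $D_\rho$ be
its multiplicity in a sector and $d\ge1$ its multiplicity among the highest
weight vectors of that sector. The construction below gives, with probability at
least $0.99$, an orthonormal basis of the corresponding block of dimension $d$.
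The change of basis and its adjoint cost
$D\cdot{\rm poly}(f,s,|G|,D_\rho/d,\log(1/\varepsilon))$ operations.}
\medskip

Let $W$ and $W'$ be the ranges of the projector
$(\dim\rho/|G|)\sum_g\rho_{11}(g)^*g$ in the sectors with $S_z=S$ and $S_z=S+1$.
Since $G$ permutes the configurations up to sign, orthonormal bases of $W$ and
$W'$ are found orbit by orbit, with matrices of size at most $|G|$. The operator
$V=S^-(S^+S^-)^{-1/2}$ is an isometry from $W'$ into $W$, and the block is the
orthogonal complement of its range. On $W'$ the operator $S^+S^-$ has at most
$sf$ distinct eigenvalues, all known and positive. Its inverse square root is
thus a polynomial in $S^+S^-$, and $V$ can be applied with
$D\cdot{\rm poly}(f,s,|G|)$ operations. By adding to $W$ and $W'$ a common
auxiliary space on which $V$ is the identity, we may assume that
$\Lambda=\dim W$ is a power of two, $\Lambda=2^b<2D_\rho$. The block is
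unchanged.

Let $I$ map the basis of $W'$ onto the first $\Lambda-d$ basis vectors of $W$,
and let $B$ be the span of the last $d$. For a unitary $\Omega$ on $W$ we define
\begin{equation}\label{feedback}
\Psi v=(1-VV^\dagger)\sum_{u\ge0}A^u\,\Omega v,\qquad
A=\Omega IV^\dagger,\quad v\in B .
\end{equation}
This is the transfer function of a unitary feedback loop, familiar from operator
theory \cite{nf}. If the series converges, its sum $w$ satisfies
$w=\Omega(v+IV^\dagger w)$. The two terms in the bracket are orthogonal, so
$\|w\|^2=\|v\|^2+\|V^\dagger w\|^2$, that is, $\|\Psi v\|=\|v\|$. Hence $\Psi$
maps $B$ unitarily onto the block. It remains to choose an $\Omega$ which is
cheap to apply and makes the series converge quickly.

We use two known results. The first \cite[Theorem 1]{bg} concerns $A=U_1KU_2$,
where $K$ is a fixed $\Lambda\times\Lambda$ matrix with $\|K\|\le1$ and
$U_1,U_2$ are independent Haar unitaries. It states that, for $\ell^6<\Lambda$
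and with an absolute constant $C$,
\begin{equation}\label{bg}
\big\langle{\rm Tr}\,A^\ell A^{\dagger\ell}\big\rangle\le
C\Lambda\ell^2\left(\frac{{\rm Tr}\,K^\dagger K+\ell}{\Lambda}\right)^{\ell}.
\end{equation}
The second \cite{chen} concerns a Haar random $SU(4)$ gate $\Gamma$ acting on a
uniformly chosen pair among $b\ge2$ qubits. For $\ell\le C_1 2^{b/2}$, the
average of $\Gamma^{\otimes\ell}\otimes\bar\Gamma^{\otimes\ell}$ differs in
operator norm from the Haar average over $SU(2^b)$ by at most $1-C_2b^{-3}$,
with absolute constants $C_1,C_2>0$.

Put $\ell=\lceil C_0(\Lambda/d)\log(2\Lambda)\rceil$, with a large absolute
constant $C_0$. If $\ell^6\ge\Lambda$, direct orthonormalization already meets
the bound of Theorem 2. Otherwise $d\ge\Lambda/\ell>\ell^5\ge2\ell$. For Haar
distributed $\Omega$, Eq.~(\ref{bg}) applies to our $A$ with $K=IV^\dagger$,
because $U_1KU_2$ is unitarily similar to $U_2U_1K$. Since
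${\rm Tr}\,K^\dagger K=\Lambda-d$, its right side is at most
$C\Lambda^2e^{-\ell d/(2\Lambda)}\le10^{-3}$. Now take for $\Omega$ a product of
$r$ independent gates $\Gamma$, acting on the $b$ binary digits of the basis
index. The trace in Eq.~(\ref{bg}) is a sum of $\Lambda^{4\ell}$ matrix elements
of $\Omega^{\otimes\ell}\otimes\bar\Omega^{\otimes\ell}$, with coefficients of
modulus at most one. Its average therefore differs from the Haar value by at
most $\Lambda^{4\ell}(1-C_2b^{-3})^r$, which is below $10^{-3}$ for some
$r=O(\ell b^4)$. By Markov's inequality, $\|A^\ell\|\le1/2$ with probability at
least $0.99$. Since $\|A\|\le1$, it then suffices to keep
$O(\ell\log(\ell/\varepsilon))$ terms in Eq.~(\ref{feedback}). Each gate costs
$O(\Lambda)$ operations, and Theorem 2 follows.

The ratio $D_\rho/d$ is small in the usual situations. Consider electrons on
large Bravais clusters, at fixed filling $0<N/f<2$ and fixed $S/f<1/2$, with $G$
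the space group. For $n$ singly occupied sites the highest weight vectors make
up a fraction $(2S+1)/(n/2+S+1)\ge1/(f+1)$ of the sector. Every $g\ne1$ moves at
least half of the sites, so there are at least $f/6$ disjoint pairs $(x,gx)$. No
single-site state occupies more than a fixed fraction $\gamma<1$ of the sites.
If the site states were drawn independently with their actual frequencies, all
these pairs would agree with probability at most $\gamma^{f/6}$. Conditioning on
the actual numbers of the four states, which are the most probable ones, costs a
factor of at most $(f+1)^3$. Thus $g$ fixes an exponentially small fraction of
the configurations, for both $S_z=S$ and $S_z=S+1$. The character formula then
gives $D_\rho/d=O(f)$ for every $\rho$, and the cost in Theorem 2 is again
nearly linear.

As a first example of Theorem 1, take a ring of four spins $1/2$ and $J=0$, so
that $k=1$. Listing the positions of the down spins, Eq.~(\ref{E}) reads
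\[
E_q|1\rangle=|14\rangle+q|13\rangle+q^2|12\rangle,
\]
together with its translates. The labels are $|13\rangle$ and $|24\rangle$, and
$\ker E_q^\dagger$ is spanned by
\begin{align}
&(1+q^2)\big(|13\rangle+|24\rangle\big)
-q\big(|12\rangle+|23\rangle+|34\rangle+|14\rangle\big),\nonumber\\
&(1-q^2)\big(|13\rangle-|24\rangle\big)
+q\big(|12\rangle-|23\rangle+|34\rangle-|14\rangle\big).
\end{align}
These vectors have different momenta, so the rotations $R_i$ simply follow them,
after normalization, to the two singlets at $q=1$. The second singlet is
orthogonal to both labels. A direct projection of the labels on $S=0$ would have
lost it, which shows why the deformation is needed.

For the Hubbard model with $f=N=4$ and $S=0$ there are twenty labels. Twelve
have two singly occupied sites and form three orbits of length four. Six have
none, and the last two have four. On the chain, the six split into orbits of
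lengths four and two, and the last two form one orbit. The stabilizers of the
short orbits act with phase $+1$, so these orbits contribute to the momenta $0$
and $\pi$ only. The blocks at $0,\pi/2,\pi,3\pi/2$ thus have dimensions
$6,4,6,4$. On the $2\times2$ lattice, the six form three orbits of length two
with different stabilizers, again with trivial phases. The last two, in which
both rows have spin $0$ or both have spin $1$, are invariant. The dimensions are
then $8,4,4,4$. Both results agree with ref.~\cite{sal}. Table 1 lists the
labels for rings of six and seven spins, for which the scheme of ref.~\cite{hs}
requires recoupling coefficients.

We conclude with some remarks on scope. With either basis, a symmetry block of
$H$ can be applied to a vector by transforming to configurations, applying the
sparse Hamiltonian and transforming back. No dense matrix of coefficients has to
be stored. The proof of Theorem 1 uses only the decomposition of each site into
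spin multiplets, so it also covers the periodic Anderson model, the Kondo
lattice and mixed-spin magnets. Our polynomial factors have high degree and have
not been optimized. The gain established here is therefore in the rate of growth
with the cluster size. We have made no numerical tests, and the size at which it
becomes a gain in computing time remains to be determined. It also remains open
whether explicit labels like those of Theorem 1 exist for the full space group.

\newpage
\noindent{\bf Table Captions}
\medskip

\noindent Table 1
\medskip

\noindent Labels of the highest weight vectors for rings of six and seven spins
$1/2$, one for each orbit of the translations. A $1$ denotes a down spin. A
plain word is a label of the first kind. A word in brackets is a configuration
$\nu$ which gives the labels of Eq.~(\ref{star}). Each listed momentum, in units
of $2\pi/f$, corresponds to one basis function.

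\begin{center}
\begin{tabular}{|c|c|l|l|}
\hline
$f$ & $S$ & label & momenta\\
\hline
6 & 3 & 000000 & 0\\
  & 2 & (000000), $r=6$ & 1, 2, 3, 4, 5\\
  & 1 & 101000 & 0, 1, 2, 3, 4, 5\\
  & 1 & 100100 & 0, 2, 4\\
  & 0 & 101010 & 0, 3\\
  & 0 & (100100), $r=2$ & 1, 3, 5\\
\hline
7 & 7/2 & 0000000 & 0\\
  & 5/2 & (0000000), $r=7$ & $1,\dots,6$\\
  & 3/2 & 1010000 & $0,\dots,6$\\
  & 3/2 & 1001000 & $0,\dots,6$\\
  & 1/2 & 1100010 & $0,\dots,6$\\
  & 1/2 & 1010100 & $0,\dots,6$\\
\hline
\end{tabular}
\end{center}

\end{document}
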